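\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\HS}{HS}
\newcommand{\dd}{\partial}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main-thm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\title{Koszul almost complete intersections via Koszul homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mastroeni classified the Koszul almost complete intersections and deduced that they obey the binomial bound on Betti numbers proposed by Avramov, Conca, and Iyengar. We give a short proof of his theorem, over any field, using the Koszul complex on the defining quadrics. The product of two independent linear syzygies is the boundary of a decomposable $3$-vector, which exhibits three of the quadrics as minors of a matrix. When there is just one linear syzygy, some linear form annihilates the first Koszul homology, and this form divides two of the quadrics.
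\end{abstract}

\maketitle

\section{Introduction}

Consider a graded quotient $R=S/I$ of a standard graded polynomial ring $S$ over a field $k$. The ring $R$ is \emph{Koszul} when the minimal $R$-free resolution of $k$ is linear. Quadratic monomial ideals provide basic examples \cite{Fro}, and for these the Taylor resolution bounds the Betti numbers of $R$ over $S$ by binomial coefficients. Avramov, Conca, and Iyengar asked whether the Koszul property alone accounts for this bound.

\begin{question}[{\cite[6.5]{ACI}}]\label{question}
Must a Koszul algebra $R$ with $m$ minimal defining quadrics satisfy $\beta_i^S(R)\le\binom{m}{i}$ for every $i$?
\end{question}

The answer is yes for $m\le 3$ by work of Boocher, Hassanzadeh, and Iyengar \cite{BHI}, and for $m=4$ by work of Mantero and Mastroeni \cite{MM}. Mastroeni \cite{Mas} settled the case of \emph{almost complete intersections}, where $m=\hgt I+1$, by classifying them. His classification has since been applied to quadratic Gorenstein rings \cite{MSS} and to Koszul licci ideals \cite{MMM}. Our purpose is to give a simpler proof of it.

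\begin{main-thm}[Mastroeni]
Suppose that $R=S/I$ is Koszul, where $I$ has height $g\ge1$ and is minimally generated by $g+1$ quadrics. Then $\beta_{2,3}^S(R)$ is $1$ or $2$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item When $\beta^S_{2,3}(R)=1$, there are linear forms $x,z,w$ and quadrics $q_3,\dots,q_{g+1}$, forming a regular sequence on $S/(xz,zw)$, such that
\[ I=(xz,zw,q_3,\dots,q_{g+1}). \]
\item When $\beta^S_{2,3}(R)=2$, there are a $3\times2$ matrix $M$ of linear forms with $\hgt I_2(M)=2$ and quadrics $q_4,\dots,q_{g+1}$, forming a regular sequence on $S/I_2(M)$, such that
\[ I=I_2(M)+(q_4,\dots,q_{g+1}). \]
\end{enumerate}
In both cases $R$ is LG-quadratic and $\beta_i^S(R)\le\binom{g+1}{i}$ for all $i$.
\end{main-thm}

The proof in \cite{Mas}, which is the only earlier one we know of, reaches (b) through successive changes of generators, a case distinction, and an induction. It then excludes a third linear syzygy by a separate computation over an infinite field. We replace all of this with one observation. If $\ell$ and $h$ are independent linear syzygies, then $\ell\wedge h=\dd\omega$ for a constant $3$-vector $\omega$ in the Koszul complex, and $\ell\wedge\omega=0$. Hence $\omega$ is decomposable, and the equation $\ell\wedge h=\dd\omega$ displays the matrix $M$. The Hilbert--Burch theorem then gives both (b) and the bound $\beta_{2,3}^S(R)\le2$, with no Koszul hypothesis.

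Besides textbook facts about depth, Hilbert series, and Gr\"obner bases, we use a single general theorem on Koszul algebras, which gives the degrees of the variables in a minimal model. The same theorem underlies the results of \cite{ACI} and \cite{BHI} on which \cite{Mas} relies. No result of \cite{Mas} is assumed, and the ideas we take from it are identified where they occur.

In \S\ref{sec:prelim} we record what we need about Koszul homology and compute the Betti numbers of the ideals in (a) and (b). In \S\ref{sec:koszul} we treat the case of one linear syzygy and prove that both kinds of ideals are LG-quadratic. The exterior algebra argument is in \S\ref{sec:linear}, where we finish the proof.

\begin{notation}
The field $k$ is arbitrary, $S=k[x_1,\dots,x_n]$, and $R=S/I$, where $I$ is generated by $g+1$ linearly independent quadrics. We set $\beta_{i,j}^S(R)=\dim_k\tor_i^S(R,k)_j$ and $\beta_i^S(R)=\sum_j\beta_{i,j}^S(R)$. The Hilbert series of a graded module $B$ is $\HS_B(t)$, and $I_2(M)$ is the ideal of $2\times 2$ minors of a matrix $M$. Regular sequences may be empty.
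\end{notation}

\section{Koszul Algebras and Their Koszul Homology}\label{sec:prelim}

An algebra is \emph{G-quadratic} if its defining ideal has a Gr\"obner basis of quadrics in some coordinates and some monomial order. It is \emph{LG-quadratic} if it can be obtained from a G-quadratic algebra by factoring out a regular sequence of linear forms. Such algebras are Koszul; see \cite{Con}.

Let $V$ be a copy of the space of quadrics in $I$, placed in internal degree $2$, and let $K=S\otimes_k\bigwedge V$ be the Koszul complex, with differential $\dd$. Choosing a basis $e_1,\dots,e_{g+1}$ of $V$ is the same as choosing minimal generators $q_i=\dd e_i$ of $I$. The coefficients of every boundary lie in $I$. If $\hgt I=g$, then depth sensitivity \cite[1.6.17]{BH} gives
\begin{equation}\label{eq:depth}
H_1(K)\ne0\qquad\text{and}\qquad H_i(K)=0\quad\text{for } i\ge2.
\end{equation}

A \emph{linear syzygy} is a cycle in $S_1\otimes_k V$. The linear syzygies form the degree $3$ part of $H_1(K)$, which has dimension $\beta_{2,3}^S(R)$.

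\begin{rmk}\label{rmk:rank}
A nonzero linear syzygy $\ell$ has rank at least two as a tensor, because $\dd(y\otimes v)=y\,\dd v$ is nonzero when $y$ and $v$ are. Thus, if we write
\[ \ell=\sum_i\ell_ie_i=\sum_jx_jv_j\qquad(\ell_i\in S_1,\ v_j\in V), \]
then two of the $\ell_i$ are linearly independent, and so are two of the $v_j$.
\end{rmk}

Next we recall the theorem on minimal models \cite[7.2.4, 7.2.6]{Avr}; see \cite[3.5, 3.6]{ACI} for the graded form. It says that $R$ has a graded $S$-free resolution $P=S[X_1,X_2,\dots]$ with the following properties.
\begin{itemize}
\item $P$ is a DG algebra, free as a strictly graded-commutative $S$-algebra on sets $X_i$ of variables of homological degree $i$, and $S[X_1]=K$.
\item Each variable in $X_i$ gives a nonzero class in $\tor^R_{i+1}(k,k)$ of the same internal degree.
\end{itemize}
So when $R$ is Koszul, the variables in $X_i$ have internal degree $i+1$. We need only the following consequence, which is implicit in \cite[2.4]{BHI}.

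\begin{prop}\label{prop:presentation}
If $R$ is Koszul and $b=\beta_{2,3}^S(R)$, then for some $c\ge 0$ there is an exact sequence
\[ R(-4)^c\longrightarrow R(-3)^b\longrightarrow H_1(K)\longrightarrow0. \]
\end{prop}

\begin{proof}
Since $P$ is a resolution, $H_1(K)\cong H_2(P/K)$. The quotient complex $P/K$ ends with
\[ K_1X_2\oplus SX_3\longrightarrow SX_2\longrightarrow0 \]
in homological degrees $3$, $2$, and $1$. By the Leibniz rule, the image of $K_1X_2$ is $IX_2$. Hence $H_1(K)$ is the cokernel of a map $RX_3\to RX_2$, where $X_3$ has internal degree $4$ and $X_2$ has internal degree $3$. Comparing components of degree $3$ shows that $|X_2|=b$.
\end{proof}

It will be convenient to handle the two families in the Main Theorem together. For $b\in\{1,2\}$, say that $I$ has \emph{type $b$} if $I=J+(q_{b+2},\dots,q_{g+1})$, where the $q_j$ are quadrics forming a regular sequence on $S/J$, and:
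\begin{itemize}
\item for $b=1$, we have $J=(xz,zw)$ with $x,z,w$ linear forms, $z\ne0$, and $x,w$ independent;
\item for $b=2$, we have $J=I_2(M)$ with $M$ a $3\times2$ matrix of linear forms and $\hgt J=2$.
\end{itemize}
We use the Hilbert--Burch theorem \cite[1.4.17]{BH} in this form: if $M$ is such a matrix and $\hgt I_2(M)\ge2$, then $S/I_2(M)$ is Cohen--Macaulay of codimension $2$, with resolution $0\to S(-3)^2\to S(-2)^3\to S$.

\begin{lemma}\label{lem:betti}
If $I$ has type $b$, then
\[ \sum_{i,j}\beta_{i,j}^S(R)\,s^it^j=\bigl(1+(b+1)st^2+bs^2t^3\bigr)(1+st^2)^{g-b}. \]
Consequently, $\beta_{2,3}^S(R)=b$, the polynomial $(1-t)^n\HS_R(t)$ depends only on $b$ and $g$, and $\beta_i^S(R)\le\binom{g+1}{i}$ for all $i$.
\end{lemma}

\begin{proof}
For both values of $b$, the minimal resolution of $S/J$ is
\[ 0\longrightarrow S(-3)^b\longrightarrow S(-2)^{b+1}\longrightarrow S. \]
Its tensor product with the Koszul complex on $q_{b+2},\dots,q_{g+1}$ is a minimal resolution of $R$, which gives the formula and the value of $\beta_{2,3}^S(R)$. Setting $s=-1$ yields $(1-t)^n\HS_R(t)$. Setting $t=1$ yields $(1+bs)(1+s)^{g+1-b}$, which is at most $(1+s)^{g+1}$ coefficientwise.
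\end{proof}

\section{Koszul Almost Complete Intersections}\label{sec:koszul}

We begin with the case of a single linear syzygy. As in \cite[3.1]{Mas}, the common factor $z$ will be a linear form that multiplies this syzygy into the Koszul boundaries.

\begin{thm}\label{thm:one}
If $R$ is Koszul, $\hgt I=g$, and $\beta_{2,3}^S(R)=1$, then $I$ has type $1$.
\end{thm}

\begin{proof}
Let $\ell$ be a nonzero linear syzygy. By Proposition \ref{prop:presentation}, its class generates $H_1(K)$, and $H_1(K)\cong(R/\mathfrak a)(-3)$ for an ideal $\mathfrak a$ generated by linear forms. If $\mathfrak a=0$, then by \eqref{eq:depth} the Euler characteristic of $K$ gives
\[ (1-t^3)\cdot(1-t)^n\HS_R(t)=(1-t^2)^{g+1}. \]
Since $(1-t)^n\HS_R(t)\in\mathbb Z[t]$, evaluating at a primitive complex cube root of unity gives a contradiction. So $z\ell$ is a boundary for some linear form $z\ne0$, and therefore its coefficients lie in $I$.

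By Remark \ref{rmk:rank}, $\ell$ has two independent coefficients $x$ and $w$. Then $xz$ and $zw$ are independent quadrics in $I$, and we may choose a new basis of $V$ with $q_1=xz$ and $q_2=zw$. The linear syzygy $we_1-xe_2$ is a nonzero scalar multiple of $\ell$, so it generates $H_1(K)$.

Let $\overline K$ be the Koszul complex on $q_3,\dots,q_{g+1}$ over $S/(q_1,q_2)$. Reducing coefficients and setting $e_1=e_2=0$ defines a chain map $K\to\overline K$. This map is surjective on $1$-cycles, because a relation on $q_3,\dots,q_{g+1}$ modulo $(q_1,q_2)$ extends to a relation on all the $q_i$. It also kills $we_1-xe_2$. Hence $H_1(\overline K)=0$, and $q_3,\dots,q_{g+1}$ is a regular sequence on $S/(q_1,q_2)$ by \cite[16.5]{Mat}.
\end{proof}

\begin{rmk}
The height of $I$ was used only to show that $H_1(K)$ is not free over $R$, a fact that goes back to Kunz \cite{Kun}; compare \cite[2.7]{BHI}. By a theorem of Gulliksen \cite[1.4.9]{GL}, the first Koszul homology of an ideal of finite projective dimension is free only when the ideal is a complete intersection. Quoting this instead removes the height hypothesis, as in \cite[3.1]{Mas}.
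\end{rmk}

For the LG-quadratic property we follow \cite[3.4]{Mas} in making the linear forms generic and in using Caviglia's device of adding the square of a new variable to each remaining quadric. Lemma \ref{lem:betti} then verifies both the Gr\"obner basis and the regular sequence, for the two types at once.

\begin{prop}\label{prop:LG}
If $I$ has type $1$ or $2$, then $R$ is LG-quadratic.
\end{prop}

\begin{proof}
Write $I=J+(q_{b+2},\dots,q_{g+1})$, where $b$ is the type. Form a polynomial ring $T$ over $S$ by adjoining $y_{b+2},\dots,y_{g+1}$, together with $u_1,u_2,u_3$ standing for $x,w,z$ if $b=1$, or $u_1,\dots,u_6$ standing for the entries of $M$ if $b=2$. In the first case put $\widetilde J=L_0=(u_1u_3,u_2u_3)$. In the second put
\[
\widetilde J=I_2\begin{pmatrix}u_1&u_2\\u_3&u_4\\u_5&u_6\end{pmatrix},\qquad
L_0=I_2\begin{pmatrix}u_1&0\\u_3&u_4\\0&u_6\end{pmatrix}=(u_1u_4,u_1u_6,u_3u_6).
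\]
These last two ideals have height $2$, since in each the three minors have no common factor. Now set
\[ \widetilde I=\widetilde J+(y_j^2+q_j\mid b+2\le j\le g+1),\qquad L=L_0+(y_j^2\mid b+2\le j\le g+1). \]
Each added quadric is monic in a variable $y_j$ that occurs in no other generator. So the added quadrics form regular sequences, and both $\widetilde I$ and $L$ have type $b$.

In a lexicographic order with the $y_j$ largest and $u_1>u_2>\cdots$, the generators of $L$ are the leading monomials of the generators of $\widetilde I$. By Lemma \ref{lem:betti}, the two ideals have the same Hilbert series. Hence $\init(\widetilde I)=L$, and $A=T/\widetilde I$ is G-quadratic.

We recover $R$ from $A$ by factoring out $N=\dim T-\dim S$ linear forms, namely the $y_j$ and the differences between the $u_i$ and the forms they stand for. By Lemma \ref{lem:betti} again, $\HS_R(t)=(1-t)^N\HS_A(t)$. This forces the $N$ forms to be a regular sequence, by an argument of Stanley \cite{Sta}. Indeed, let $C_i$ be the kernel of the $i$th form acting on the quotient of $A$ by the earlier ones. Then
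\[ 0=\HS_R(t)-(1-t)^N\HS_A(t)=t\sum_{i=1}^N(1-t)^{N-i}\HS_{C_i}(t). \]
Every nonzero summand has a positive coefficient in its lowest degree, so all the $C_i$ vanish.
\end{proof}

\section{Linear Syzygies of Quadratic Almost Complete Intersections}\label{sec:linear}

In the next two results, $R$ need not be Koszul. The first corresponds to \cite[4.2]{Mas}, where the field is infinite and the argument starts from the syzygy $h_1\ell-\ell_1h$. That syzygy is a contraction of $\ell\wedge h$, and our simplification comes from keeping the whole product. For three generators, this is the familiar cross product of two syzygies, as in Saito's criterion \cite{Sai}.

\begin{prop}\label{prop:minors}
If $\hgt I=g$ and $\beta_{2,3}^S(R)\ge2$, then $g\ge2$, and the generators of $I$ can be chosen so that $(q_1,q_2,q_3)=I_2(M)$ for a $3\times2$ matrix $M$ of linear forms.
\end{prop}

\begin{proof}
Let $\ell=\sum\ell_ie_i$ and $h=\sum h_ie_i$ be independent linear syzygies. We first check that $\ell\wedge h\ne0$. By Remark \ref{rmk:rank}, we may assume that $\ell_1$ and $\ell_2$ are independent. If $\ell\wedge h=0$, then $\ell_1h=h_1\ell$. The second coordinate shows that $\ell_1$ divides $h_1$, so $h\in k\ell$, a contradiction.

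The product $\ell\wedge h$ is a cycle in $K_2$ with quadratic coefficients. Since $H_2(K)=0$ by \eqref{eq:depth}, we have
\[ \ell\wedge h=\dd\omega\qquad\text{for some }\ 0\ne\omega\in\textstyle\bigwedge^3V. \]
In particular, $g\ge2$. Now $\dd(\ell\wedge\omega)=-\ell\wedge\ell\wedge h=0$ and $H_4(K)=0$, so $\ell\wedge\omega$ is a boundary. Its coefficients are therefore linear forms in $I$, which means that
\[ \ell\wedge\omega=0. \]

Writing $\ell=\sum x_jv_j$, we get $v_j\wedge\omega=0$ for every $j$. Two of the $v_j$ are independent by Remark \ref{rmk:rank}, and we take them as the first two vectors $e_1,e_2$ of a new basis of $V$. Every basis monomial occurring in $\omega$ then contains both $e_1$ and $e_2$, so $\omega=e_1\wedge e_2\wedge v$ for some $v\in V$. As $\omega\ne0$, we may take $e_3=v$. In this basis,
\[ \ell\wedge h=\dd(e_1\wedge e_2\wedge e_3)=q_1\,e_2\wedge e_3-q_2\,e_1\wedge e_3+q_3\,e_1\wedge e_2. \]
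Comparing coefficients shows that $q_1,q_2,q_3$ are, up to sign, the maximal minors of the matrix $M$ whose columns are the first three coordinates of $\ell$ and of $h$.
\end{proof}

\begin{thm}\label{thm:two}
If $\hgt I=g$ and $\beta_{2,3}^S(R)\ge2$, then $I$ has type $2$ and $\beta_{2,3}^S(R)=2$.
\end{thm}

\begin{proof}
Write $I=I_2(M)+(q_4,\dots,q_{g+1})$ as in Proposition \ref{prop:minors}. Each of the $g-2$ additional quadrics lowers the dimension by at most one, so
\[ \dim S/I_2(M)\le\dim R+(g-2)=n-2. \]
By the Hilbert--Burch theorem, $S/I_2(M)$ is Cohen--Macaulay of dimension exactly $n-2$. The $g-2$ quadrics lower this dimension by $g-2$, so they form a regular sequence on $S/I_2(M)$ \cite[2.1.2]{BH}. Thus $I$ has type $2$, and Lemma \ref{lem:betti} gives $\beta_{2,3}^S(R)=2$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Since $H_1(K)\ne0$ by \eqref{eq:depth}, Proposition \ref{prop:presentation} gives $\beta_{2,3}^S(R)\ge1$. If equality holds, Theorem \ref{thm:one} proves (a). Otherwise, Theorem \ref{thm:two} shows that $\beta_{2,3}^S(R)=2$ and proves (b). In either case $R$ is LG-quadratic by Proposition \ref{prop:LG}, and $\beta_i^S(R)\le\binom{g+1}{i}$ by Lemma \ref{lem:betti}.
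\end{proof}

\section{Future Directions}

The proof of Proposition \ref{prop:minors} needs only that $\ell\wedge h$ is a boundary and that $H_4(K)=0$. The second condition holds whenever $I$ has at most $\hgt I+3$ generators. For such a quadratic ideal, any two independent linear syzygies either have a nonzero product in $H_2(K)$ or produce three minimal generators that are the minors of a $3\times2$ linear matrix. It would be interesting to know whether this dichotomy helps with Question \ref{question} for Koszul algebras defined by $\hgt I+2$ quadrics.

\begin{thebibliography}{MMM}

\bibitem[Avr]{Avr} L.~L. Avramov, \emph{Infinite free resolutions}, Six lectures on commutative algebra (Bellaterra, 1996), Progr. Math. 166, Birkh\"auser, 1998, 1--118.

\bibitem[ACI]{ACI} L.~L. Avramov, A. Conca, and S.~B. Iyengar, \emph{Free resolutions over commutative Koszul algebras}, Math. Res. Lett. 17 (2010), 197--210; arXiv:0904.2843.

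\bibitem[BHI]{BHI} A. Boocher, S.~H. Hassanzadeh, and S.~B. Iyengar, \emph{Koszul algebras defined by three relations}, Homological and computational methods in commutative algebra, Springer INdAM Ser. 20, 2017, 53--68; arXiv:1612.01558.

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised ed., Cambridge University Press, 1998.

\bibitem[Con]{Con} A. Conca, \emph{Koszul algebras and their syzygies}, Combinatorial algebraic geometry, Lecture Notes in Math. 2108, Springer, 2014, 1--31; arXiv:1310.2496.

\bibitem[Fr\"o]{Fro} R. Fr\"oberg, \emph{Determination of a class of Poincar\'e series}, Math. Scand. 37 (1975), 29--39.

\bibitem[GL]{GL} T.~H. Gulliksen and G. Levin, \emph{Homology of local rings}, Queen's Papers in Pure and Appl. Math. 20, Queen's University, 1969.

\bibitem[Kun]{Kun} E. Kunz, \emph{Almost complete intersections are not Gorenstein rings}, J. Algebra 28 (1974), 111--115.

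\bibitem[MM]{MM} P. Mantero and M. Mastroeni, \emph{Betti numbers of Koszul algebras defined by four quadrics}, J. Pure Appl. Algebra 225 (2021); arXiv:1910.01674.

\bibitem[MMM]{MMM} P. Mantero, M. Mastroeni, and J. McCullough, \emph{Quadratic and Koszul licci ideals}, preprint (2026), arXiv:2611.01224.

\bibitem[Mas]{Mas} M. Mastroeni, \emph{Koszul almost complete intersections}, J. Algebra 501 (2018), 285--302; arXiv:1801.00763.

\bibitem[MSS]{MSS} M. Mastroeni, H. Schenck, and M. Stillman, \emph{Quadratic Gorenstein rings and the Koszul property II}, arXiv:1903.08273.

\bibitem[Mat]{Mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[Sai]{Sai} K. Saito, \emph{Theory of logarithmic differential forms and logarithmic vector fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27 (1980), 265--291.

\bibitem[Sta]{Sta} R.~P. Stanley, \emph{Hilbert functions of graded algebras}, Adv. Math. 28 (1978), 57--83.

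\end{thebibliography}

\end{document}
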